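\documentclass[leqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\G}{\mathbf G}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gp}{\mathrm{gp}}
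\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Per}{Per}

\title[Multiplicative periods of skeleta]{Multiplicative periods of skeleta: a non-Archimedean Lefschetz $(1,1)$-theorem, lifting of tropical divisors, and a Torelli theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth proper variety of dimension $n$ over an algebraically closed complete non-Archimedean field $K$. Suppose that $X$ has a strictly semistable model, with skeleton $\Sigma$, whose strata have no higher $\cO$-cohomology. We lift the tropical eigenwave of $\Sigma$ to period maps with values in $K^\times$, and we compute $\Pic(X)$ from these periods. In particular, an integral tropical $(1,1)$-class is the class of a line bundle on $X$ if and only if its period is trivial. For projective models the same condition decides which tropical divisors on $\Sigma$ are retractions of divisors on $X$. This extends to all dimensions the theorems of Manin--Drinfeld and Baker--Rabinoff for Mumford curves. We also extend Tate's parametrization of elliptic curves to Calabi--Yau varieties. If the strata of the special fiber are sufficiently simple, then every admissible period occurs and, under a torsion condition, determines the model. There is no restriction on the characteristic of $K$ or of its residue field.
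\end{abstract}

\maketitle

In all that follows, $K$ is an algebraically closed field, complete for a nontrivial valuation $\val\colon K\to\R\cup\{\infty\}$. We write $R$, $\fm$, $k$ and $\Lambda$ for its valuation ring, maximal ideal, residue field and value group, and we put $|\cdot|=e^{-\val}$. We fix a nonzero $\pi\in\fm$. The characteristic of $k$ is $p$; conditions on $p$-torsion are empty if $p=0$.

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth proper $K$-curve with skeleton $\Gamma$. Baker and Rabinoff \cite{BR} identified the skeleton of the Jacobian of $X$ with the tropical Jacobian of $\Gamma$, and they showed that every $\Lambda$-rational principal divisor on $\Gamma$ is the retraction of a principal divisor on $X$. Thus divisors and linear equivalences on a tropical curve all come from algebraic geometry.

For surfaces this already fails. Take two Tate curves whose parameters have the same valuation but are multiplicatively independent. The skeleton of their product is $S^1\times S^1$. Its diagonal is a tropical divisor which does not lift, because the curves are not isogenous. Our first goal is to find the complete obstruction to lifting, in any dimension.

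Let $X$ be a smooth, proper, connected $K$-variety of dimension $n\geq1$. Let $\fX$ be a \emph{strictly semistable model}, that is, a proper $R$-model which is Zariski locally \'etale over
\begin{equation}\label{eq:chart}
\Spec R[x_0,\dots,x_n]/(x_0\cdots x_r-\pi).
\end{equation}
Let $Y$ be the special fiber and $Y_v$ its components. We always assume that the nonempty intersections $Y_\sigma=\bigcap_{v\in\sigma}Y_v$, called \emph{strata}, are connected. The skeleton $\Sigma\subset X^\an$ is then the simplicial complex with one simplex $\sigma$ for each stratum \cite{Be,GRW}. It has barycentric coordinates $u_v$, normalized by $\sum_v u_v=\val(\pi)$.

We say that the strata are \emph{acyclic} if $H^j(Y_\sigma,\cO)=0$ for all $\sigma$ and all $j>0$. For $n=1$ this says that $X$ is a Mumford curve. The condition holds whenever the strata are rational \cite{CR}. This is the case for the usual models of totally degenerate abelian varieties, of quotients of Drinfeld spaces, and of hypersurfaces with smooth tropicalization.

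The affine structure of $\Sigma$ is defined as follows. Let $\widetilde\cP_\sigma$ be the group of functions $\lambda+\sum a_vu_v$ on the open star of $\sigma$, with $\lambda\in\Lambda$ and $a_v\in\Z$. Put $\cP_\sigma=\widetilde\cP_\sigma/\Lambda$ and $\cQ_\sigma=\Pic(Y_\sigma)$. These groups are the stalks of constructible sheaves on $\Sigma$. The coordinate $x_v$ which vanishes on $Y_v$ defines a Cartier divisor on $\fX$; let $N_v$ be its line bundle. We obtain a map
\[
c\colon\cP\longrightarrow\cQ,\qquad \textstyle\sum a_vu_v\longmapsto\bigotimes N_v^{a_v}|_{Y_\sigma}.
\]
The sheaf of \emph{affine functions} is $\Aff=\ker(\widetilde\cP\to\cQ)$, and $\Omega^1_\Sigma=\Aff/\Lambda$ is the sheaf of integral tropical $1$-forms. On a graph, $c$ is the sum of the outgoing slopes. We set
\[
H^{1,j}(\Sigma)=\mathbf H^j\bigl(\Sigma,[\cP\to\cQ]\bigr),
\]
with $\cP$ in degree $0$. If $c$ is surjective, this is the tropical cohomology group $H^j(\Sigma,\Omega^1_\Sigma)$. In general it also records the line bundles on the strata which $\Sigma$ does not see. For acyclic strata it is computed by a finite complex of finitely generated groups.

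The sequence $0\to\Lambda\to\widetilde\cP\to\cP\to0$ gives connecting maps
\[
w\colon H^{1,j}(\Sigma)\longrightarrow H^{j+1}(\Sigma,\Lambda),
\]
which play the role of the eigenwave of Mikhalkin and Zharkov \cite{MZ,JRS}. For a graph and $j=0$ one recovers the edge length pairing.

\begin{thm}\label{thm:main}
Suppose that the strata are acyclic. There are canonical period homomorphisms
\[
q\colon H^{1,j}(\Sigma)\longrightarrow H^{j+1}(\Sigma,K^\times),\qquad \val\circ\, q=w,
\]
and an exact sequence
\begin{equation}\label{eq:main}
0\to H^{1,0}(\Sigma)\xrightarrow{q}H^1(\Sigma,K^\times)\to\Pic(X)\xrightarrow{c_1}H^{1,1}(\Sigma)\xrightarrow{q}H^2(\Sigma,K^\times).
\end{equation}
If moreover $H_1(\Sigma,\Z)$ is torsion-free, then
\[
\Pic^0(X)^\an=\Hom\bigl(H_1(\Sigma,\Z),\G_m\bigr)^\an/q\bigl(H^{1,0}(\Sigma)\bigr),
\]
the skeleton of $\Pic^0(X)$ is the torus $H^1(\Sigma,\R)/w(H^{1,0}(\Sigma))$, and $\NS(X)$ is the kernel of $q$ on $H^{1,1}(\Sigma)$.
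\end{thm}

Exactness at $H^{1,1}(\Sigma)$ is an analogue of the Lefschetz theorem on $(1,1)$-classes:
\begin{center}
\emph{A tropical $(1,1)$-class is algebraic exactly when its period is $1$.}
\end{center}

Theorem~\ref{thm:main} leads to the solution of the lifting problem. A \emph{tropical meromorphic function} on an open subset of $\Sigma$ is a continuous function which is piecewise of the form $\lambda+\sum a_vu_v$. A \emph{tropical divisor} $D$ is a global section of the sheaf of such functions modulo $\Aff$. It has a class in $H^1(\Sigma,\Aff)$, and hence a class $c_1(D)\in H^{1,1}(\Sigma)$. In \S\ref{sec:lifting} we define the retraction $\tau_*E$ of a divisor $E$ on $X$. It is defined for all $E$ if $c$ is surjective, and for a subgroup containing the principal divisors in general.

\begin{thm}\label{thm:lift}
Suppose that $\fX$ is projective and that its strata are acyclic. A tropical divisor $D$ on $\Sigma$ is the retraction of a divisor on $X$ if and only if $q(c_1(D))=1$. If $D$ is principal, then it is the retraction of a principal divisor.
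\end{thm}

One always has $w(c_1(D))=0$, so the obstruction is a homomorphism $H_2(\Sigma,\Z)\to R^\times$. In particular, all tropical divisors lift when $H_2(\Sigma,\Z)=0$, which explains the case of curves. The rank of $H_2(\Sigma,\Z)$ is $h^2(X,\cO_X)$, the number of conditions that one expects from Hodge theory.

\smallskip
Our second goal is to show that the periods can determine the variety itself. We call a stratum $Z$ \emph{pure} if it is acyclic, $\Pic(Z)$ is torsion-free, the map $\Pic(Z)\otimes k\to H^1(Z,\Omega^1_Z)$ is bijective, and $H^j(Z,\Omega^1_Z)=0$ for $j\neq1$. Smooth projective toric varieties are pure, and purity is preserved by blowing up smooth acyclic centers.

We now start from a semistable log variety $Y$ over $k$, as in \eqref{par:logvar}, which is not assumed to come from a model. A \emph{smoothing} of $Y$ is a strictly semistable formal $R$-scheme together with an identification of its log special fiber with $Y$. Suppose that $H^n(\Sigma,\Z)\cong\Z$, and fix such an isomorphism. Each smoothing then has a period $q\colon H^{1,n-1}(\Sigma)\to K^\times$. Its reduction
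\[
q_Y\colon H^{1,n-1}(\Sigma)\longrightarrow k^\times\times\pi^\Z\subset K^\times/(1+\fm)
\]
is defined in terms of $Y$ alone.

\begin{thm}\label{thm:torelli}
Let $Y$ be a semistable log variety of dimension $n$ with pure strata and trivial dualizing sheaf, such that $H^n(\Sigma,\Z)\cong\Z$.
\begin{enumerate}
\item Every homomorphism $q\colon H^{1,n-1}(\Sigma)\to K^\times$ which lifts $q_Y$ is the period of a smoothing of $Y$.
\item If $H^{1,n}(\Sigma)$ has no $p$-torsion, then two smoothings with the same period are isomorphic.
\item An ample line bundle $L$ on $Y$ extends to a given smoothing if and only if $q(c_1(L))=1$. In that case the smoothing is projective. The condition is automatic if $H^2(\Sigma,k)=0$.
\end{enumerate}
\end{thm}

For $n=1$ this is Tate's parametrization of elliptic curves with multiplicative reduction. The hypothesis in (2) holds if $p=0$, or if $Y$ has no global log vector fields. Example~\ref{eg:cy} gives varieties $Y$ as in the theorem in every dimension and characteristic.

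\smallskip
We now describe earlier work. For $n=1$, Theorem~\ref{thm:main} is the uniformization theorem of Manin and Drinfeld \cite{MD} combined with the Mumford case of \cite{BR}. The purely tropical form of \eqref{eq:main} is studied by Cartwright \cite{Ca} and by Jell, Rau and Shaw \cite{JRS}; Cartwright leaves open its relation to algebraic equivalence on $X$. Over $p$-adic fields, Raskind and Xarles \cite{RX} construct multiplicative periods of totally degenerate varieties from \'etale cohomology. Over discretely valued fields, Yamashita \cite{Ya} and Lazda and P\'al \cite{LP} give log crystalline criteria for lifting line bundles, with rational coefficients. Theorem~\ref{thm:main} is integral, applies to every $K$, and uses only Zariski cohomology.

The idea of describing a maximally degenerate Calabi--Yau variety by periods in $K^\times$ is due to Kontsevich and Soibelman \cite[\S7]{KS}, who pose the corresponding lifting problem. Karwa and Lai \cite{KL} prove a Torelli theorem of this kind for log Calabi--Yau surfaces. For degenerate K3 surfaces see \cite{FS,Ol}. In characteristic zero, smoothings are constructed by Kawamata and Namikawa \cite{KN}, and canonical coordinates for the Gross--Siebert families are computed in \cite{RS}. The closest relative of Theorem~\ref{thm:torelli} is the Serre--Tate theory of smooth ordinary Calabi--Yau varieties, due to Nygaard \cite{Ny}, Achinger--Zdanowicz \cite{AZ} and Brantner--Taelman \cite{BT}.

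\section{The analogy with complex geometry; strategy of proof}

\begin{para}
On a complex projective manifold, the exponential sequence has a discrete term $\Z$ and a continuous term $\cO$. The connecting maps produce both the period lattice of the Picard variety and the obstruction in the Lefschetz theorem.

Over $K$ there is no global exponential. We use instead the sequence of sheaves on $Y$
\begin{equation}\label{eq:exp}
1\longrightarrow K^\times\cdot(1+\fm\cO)\longrightarrow\cM\longrightarrow\cF\longrightarrow1,
\end{equation}
where $\cM$ is the sheaf of invertible analytic functions on generic fibers of formal open sets. The quotient $\cF$ depends only on the log special fiber. It is the discrete term: its cohomology is $H^{1,j}(\Sigma)$ (\S\ref{sec:skeleton}).
\end{para}

\begin{para}
The subsheaf in \eqref{eq:exp} is the continuous term. The cohomology of $1+\fm\cO$ is the subject of the theory of Artin and Mazur \cite{AM}. Our main observation is that, for acyclic strata, all of this cohomology comes from the \emph{constants} (\S\ref{sec:periods}). Hence the connecting maps of \eqref{eq:exp} land in $H^{j+1}(\Sigma,K^\times)$. The proof compares graded pieces and takes no logarithms, which is why it loses no torsion and works in every characteristic. Theorems~\ref{thm:main} and~\ref{thm:lift} are deduced in \S\ref{sec:picard} and \S\ref{sec:lifting}.

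For Theorem~\ref{thm:torelli} we borrow the strategy of \cite{BT}, which is to show that a period map identifies obstructions as well as tangent vectors. In our setting this can be done with \v Cech cocycles (\S\ref{sec:cy}).
\end{para}

\section{The cohomology of a skeleton}\label{sec:skeleton}

Sheaves on $Y$ are taken in the Zariski topology.

\begin{para}\label{par:logvar}
A \emph{semistable log variety} is a proper connected log scheme $(Y,M_Y)$ over the standard log point $(\Spec k,\mathbf N)$ which is Zariski locally strict \'etale over the special fiber of \eqref{eq:chart}. Here the log structure is generated by $x_0,\dots,x_r$, and $1\in\mathbf N$ maps to their product. As before we assume that the strata are connected, and we write $\Sigma$ for the dual complex. The generators $x_v$ define line bundles $N_v$ on $Y$, so the complex $[\cP\to\cQ]$ makes sense.

Any sheaf of abelian groups on $Y$ has a Mayer--Vietoris resolution whose $a$-th term is the sum of its restrictions to the $Y_\sigma$ with $\dim\sigma=a$. Since $Y$ has simple normal crossings, $\cO_Y$ and $\cO_Y^\times$ have analogous resolutions by the sheaves $\cO_{Y_\sigma}$ and $\cO_{Y_\sigma}^\times$. A constant sheaf on an irreducible space is flasque. Therefore
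\begin{equation}\label{eq:const}
\RG(Y,B)=C^\bullet(\Sigma,B)
\end{equation}
for every abelian group $B$. If the strata are acyclic, then comparing the resolutions of $k$ and $\cO_Y$ shows that
\begin{equation}\label{eq:acyclic}
\RG(Y,k)\longrightarrow\RG(Y,\cO_Y)\quad\text{is an isomorphism.}
\end{equation}
\end{para}

\begin{para}
Let $G(k)=k^\times\times\Z$ be the group of the log point, and define
\[
\cF=M_Y^\gp/G(k),\qquad \cL=\Bigl(\bigoplus\nolimits_v\Z_{Y_v}\Bigr)\Big/\Z_Y .
\]
Thus $\cF$ is an extension of $\cL$ by $\cO_Y^\times/k^\times$. Give a stratum $Z$ the induced log structure and put $\cF_Z=M_Z^\gp/G(k)$, so that
\begin{equation}\label{eq:FZ}
0\longrightarrow\cO_Z^\times/k^\times\longrightarrow\cF_Z\longrightarrow\cL|_Z\longrightarrow0
\end{equation}
is exact. By \eqref{par:logvar}, the sheaves $\cF_{Y_\sigma}$ form a Mayer--Vietoris resolution of $\cF$.
\end{para}

\begin{prop}\label{prop:trop}
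We have $\RG(Y,\cF)\cong\RG(\Sigma,[\cP\to\cQ])$. In particular $H^j(Y,\cF)=H^{1,j}(\Sigma)$, and this group vanishes for $j>n$.
\end{prop}

\begin{proof}
Let $Z=Y_\sigma$. Since $Z$ is smooth, proper and connected, the only nonzero cohomology group of $\cO_Z^\times/k^\times$ is $H^1=\Pic(Z)$. The sheaf $\cL|_Z$ is the quotient of the flasque sheaf $\bigoplus_v\Z_{Z\cap Y_v}$ by the flasque sheaf $\Z_Z$. Hence its only cohomology group is $H^0=\cP_\sigma$. The connecting map of \eqref{eq:FZ} is $c_\sigma$, up to sign.

Using Godement resolutions, we may regard $\sigma\mapsto\RG(Y_\sigma,\cF_{Y_\sigma})$ as a complex of functors on the poset of simplices, that is, of constructible sheaves on $\Sigma$. By the previous paragraph it is quasi-isomorphic to $[\cP\to\cQ]$. Its cellular cochain complex computes $\RG(Y,\cF)$, by the Mayer--Vietoris resolution. The last assertion holds because $\cQ_\sigma=0$ when $\dim\sigma=n$.
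\end{proof}

Let $\omega^1$ be the sheaf of log differentials of $Y$ over the log point. It is locally free of rank $n$, and there is a homomorphism $\dlog\colon\cF\to\omega^1$.

\begin{prop}\label{prop:pure}
If the strata are pure, then $\dlog$ induces an isomorphism
\[
\RG(Y,\cF)\otimes^{\mathbf L}_\Z k\xrightarrow{\ \sim\ }\RG(Y,\omega^1).
\]
\end{prop}

\begin{proof}
By Mayer--Vietoris it is enough to treat $\cF_Z\to\omega^1\otimes\cO_Z$ for each stratum $Z$. A computation in the chart \eqref{eq:chart} gives the residue sequence
\[
0\longrightarrow\Omega^1_Z\longrightarrow\omega^1\otimes\cO_Z\longrightarrow\Bigl(\bigoplus\nolimits_v\cO_{Z\cap Y_v}\Bigr)\Big/\cO_Z\longrightarrow0,
\]
in which $\dlog x_v$ maps to the $v$-th basis vector. The map $\dlog$ sends \eqref{eq:FZ} to this sequence. On the left-hand terms it induces $(\Pic(Z)\otimes k)[-1]\to\RG(Z,\Omega^1_Z)$, which is an isomorphism because $Z$ is pure. On the right-hand terms it induces an isomorphism because $Z$ and the $Z\cap Y_v$ are acyclic.
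\end{proof}

\section{Principal units and periods}\label{sec:periods}

From now on the strata of $Y$ are acyclic.

\begin{prop}\label{prop:key}
Let $(A,\fm_A)$ be a local ring with residue field $k$ in which every element of $\fm_A$ is nilpotent. Let $\cX$ be a proper, flat, finitely presented $A$-scheme with special fiber $Y$. Then the inclusions of the constants induce isomorphisms
\[
C^\bullet(\Sigma,A)\cong\RG(Y,\cO_\cX),\qquad C^\bullet(\Sigma,1+\fm_A)\cong\RG(Y,1+\fm_A\cO_\cX).
\]
The same holds if $A=R$ and $\cX$ is a smoothing of $Y$.
\end{prop}

\begin{proof}
The first map is a morphism of perfect complexes of $A$-modules. By \eqref{eq:acyclic} it becomes an isomorphism over $k$, so it is an isomorphism by Nakayama's lemma. By flatness and the projection formula,
\begin{equation}\label{eq:modules}
C^\bullet(\Sigma,B)\cong\RG(Y,\cO_\cX\otimes_AB)\quad\text{for every $A$-module $B$.}
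\end{equation}

Let $J\subset\fm_A$ be a finitely generated ideal; it is nilpotent. The inclusion $1+J\to1+J\cO_\cX$ respects the finite filtrations by the powers of $J$. On the graded pieces it is the map $J^i/J^{i+1}\to\cO_\cX\otimes_AJ^i/J^{i+1}$. By \eqref{eq:modules} it therefore induces an isomorphism on cohomology. Cohomology on the noetherian space $Y$ commutes with filtered colimits, so we may pass to the union over all $J$. This proves the first assertion.

Now let $A=R$. We apply what has been proved to the rings $R/\pi^j$ and the ideal $J=(\pi)$. The sheaves $(1+\pi\cO_\cX)/(1+\pi^j\cO_\cX)$ have no higher cohomology on affine open sets, and their transition maps are surjective on sections over such sets. Hence $\RG(Y,1+\pi\cO_\cX)$ is the derived limit of their cohomology. The analogous statement for the constants follows from \eqref{eq:const} and the completeness of $R$. Thus $C^\bullet(\Sigma,1+\pi R)\cong\RG(Y,1+\pi\cO_\cX)$. Together with the case $A=R/\pi$, this gives the multiplicative statement. The additive statement follows by the same passage to the limit.
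\end{proof}

\begin{para}\label{par:periods}
Let $A$ be as in Proposition~\ref{prop:key}, with a chosen element $\pi_A\in\fm_A$. For $R$, its quotients and their subrings we take the image of $\pi$. Give $A$ the log structure $\mathbf N\to A$, $1\mapsto\pi_A$, whose group is
\[
G(A)=A^\times\times\Z .
\]
We identify $G(R)$ with $R^\times\pi^\Z\subset K^\times$. A \emph{lifting} of $Y$ over $A$ is a log smooth deformation $\cX$ of $Y$ over this base. It is locally \'etale over the standard chart, so for $A=R$ it is the same thing as a smoothing.

The map $M_\cX^\gp\to M_Y^\gp$ is surjective with kernel $1+\fm_A\cO_\cX$. So we have an exact sequence
\begin{equation}\label{eq:logexp}
1\longrightarrow\cN\longrightarrow M_\cX^\gp\longrightarrow\cF\longrightarrow1,\qquad\cN=G(A)\cdot(1+\fm_A\cO_\cX).
\end{equation}
Both $G(A)/(1+\fm_A)$ and $\cN/(1+\fm_A\cO_\cX)$ are the constant sheaf $G(k)$. Proposition~\ref{prop:key} therefore gives
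\begin{equation}\label{eq:N}
C^\bullet(\Sigma,G(A))\cong\RG(Y,\cN).
\end{equation}
The \emph{periods} of $\cX$ are the connecting maps of \eqref{eq:logexp},
\[
q_\cX\colon H^{1,j}(\Sigma)\longrightarrow H^{j+1}(\Sigma,G(A)).
\]
They commute with base change in $A$. For $A=R$ we obtain the maps $q$ of the introduction, and for $A=k$ we obtain $q_Y$.
\end{para}

\section{The Picard group from the skeleton}\label{sec:picard}

Let $\fX$ be a strictly semistable model of $X$. Let $\cO$ be the structure sheaf of its formal completion, and put $\cM=\cO[1/\pi]^\times$.

We recall two standard facts \cite{Be,GRW}. Let $U$ be a small formal affine neighborhood of a point of $Y$, and let $Y_\sigma$ be the smallest stratum through that point. First, for nonzero $g\in\cO(U)[1/\pi]$, the function $-\log|g|$ is concave on $\sigma$ and piecewise of the form $\lambda+\sum a_vu_v$. Second, since $Y$ is reduced, $g$ lies in $\cO(U)$ as soon as $|g|\leq1$ at the vertices of $\sigma$.

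The second fact shows that the coordinates $x_v$ are well defined up to units. So the completion of $\fX$ is a lifting of $Y$ in the sense of \eqref{par:periods}, and its sheaf $M^\gp$ is contained in $\cM$.

\begin{lem}\label{lem:units}
The sheaf $\cM$ is generated by $K^\times$, $\cO^\times$ and the $x_v$. Consequently \eqref{eq:exp} is exact.
\end{lem}

\begin{proof}
Let $g\in\cM(U)$, with $U$ as above. Both $-\log|g|$ and $-\log|g^{-1}|$ are concave on $\sigma$, so $-\log|g|=\lambda+\sum a_vu_v$ there. After dividing $g$ by a constant and by $\prod x_v^{a_v}$, we have $|g|=1$ on $\sigma$, whence $g\in\cO(U)^\times$. It follows that $\cM/K^\times(1+\fm\cO)=M_Y^\gp/G(k)$.
\end{proof}

\begin{lem}\label{lem:local}
We have $\Pic(X)=H^1(Y,\cM)$.
\end{lem}

\begin{proof}
By GAGA, $H^1(Y,\cM)$ is the group of those line bundles on $X$ which are trivial on the generic fibers of some formal open cover. So it suffices to show, for $L\in\Pic(X)$ and $y\in Y$, that $L$ is trivial on the generic fiber of a Zariski neighborhood of $y$ in $\fX$.

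Choose an affine neighborhood of $y$ which is \'etale over \eqref{eq:chart}. It descends to a subring $R_0\subset R$ containing $\pi$ which is finitely generated over the prime field, or over $\Z_p$ in mixed characteristic. After enlarging $R_0$, the restriction of $L$ descends to $R_0[1/g]$ for some nonzero $g\in R_0$. We take $g$ divisible by $\pi$, and also by $p$ in mixed characteristic.

By de Jong's theorem \cite[Theorems 4.1 and 6.5]{dJ}, there is an alteration $S\to\Spec R_0$ such that $S$ is regular and $\{g=0\}$ is supported on a strict normal crossings divisor. Since $K$ is algebraically closed and the alteration is proper, the map $\Spec R\to\Spec R_0$ lifts to $S$.

Locally on $S$, the element $\pi$ is a unit times a monomial in the equations of this divisor. Hence the pullback of our chart to $S$ is log smooth over a log regular base. It is therefore log regular \cite[Theorem 8.2]{Ka2}, with boundary $\{g=0\}$. Let $B$ be its local ring at the image of $y$. The class group of a log regular local ring is the class group of its monoid \cite[Main Theorem B]{Is}, so it is generated by components of the boundary. Thus $\Pic(B[1/g])=0$. Spreading out a trivialization of $L$ and pulling it back to $R$ finishes the proof.
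\end{proof}

\begin{para}\label{par:A}
Put $\cA=\cM/R^\times(1+\fm\cO)$. The valuation maps \eqref{eq:exp} onto the exact sequence
\begin{equation}\label{eq:tropexp}
0\longrightarrow\Lambda\longrightarrow\cA\longrightarrow\cF\longrightarrow0 .
\end{equation}
For a stratum $Z$, let $\cA_Z$ be the quotient of $\cM|_Z$ by the units of $\cO$ whose restriction to $Z$ is constant. It is an extension of $(\cM/\cO^\times)|_Z$ by $\cO_Z^\times/k^\times$. For $Z=Y_\sigma$, the map $-\log|\cdot|$ identifies $H^0(Z,\cM/\cO^\times)$ with $\widetilde\cP_\sigma$.

The proof of Proposition~\ref{prop:trop} now applies with $\widetilde\cP$ in place of $\cP$. It gives $\RG(Y,\cA)\cong\RG(\Sigma,[\widetilde\cP\to\cQ])$, compatibly with \eqref{eq:tropexp}. So the connecting maps of \eqref{eq:tropexp} are the maps $w$. Moreover
\[
H^0(Y_\sigma,\cA_{Y_\sigma})=\Aff_\sigma,\qquad H^1(Y_\sigma,\cA_{Y_\sigma})=\coker(c_\sigma),
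\]
and the Mayer--Vietoris spectral sequence gives an exact sequence
\begin{equation}\label{eq:edge}
0\longrightarrow H^1(\Sigma,\Aff)\longrightarrow H^1(Y,\cA)\longrightarrow\bigoplus\nolimits_vH^1(Y_v,\cA_{Y_v}).
\end{equation}
We write $\trop\colon\Pic(X)\to H^1(Y,\cA)$ for the map induced by $\cM\to\cA$.
\end{para}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As in \eqref{eq:N}, Proposition~\ref{prop:key} gives
\[
\RG\bigl(Y,K^\times(1+\fm\cO)\bigr)\cong C^\bullet(\Sigma,K^\times).
\]
Since \eqref{eq:logexp} maps to \eqref{eq:exp}, the connecting maps of \eqref{eq:exp} are the periods $q$. Since \eqref{eq:exp} maps to \eqref{eq:tropexp}, we have $\val\circ\,q=w$. Finally $H^0(Y,\cM)=K^\times$. So by Proposition~\ref{prop:trop} and Lemma~\ref{lem:local}, the long exact sequence of \eqref{eq:exp} is \eqref{eq:main}.

Suppose now that $H_1(\Sigma,\Z)$ is torsion-free. Let $T$ be the torus with this character lattice, and let $P$ be the abelian variety $\Pic^0(X)_{\mathrm{red}}$. The tautological class in $H^1(\Sigma,\cO(T)^\times)$ defines a line bundle on $X^\an\times T^\an$. By GAGA over affinoid bases \cite{Ko}, it gives an analytic homomorphism $\phi\colon T^\an\to P^\an$. On $K$-points, $\phi$ is the second map of \eqref{eq:main}.

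The derivative of $\phi$, followed by the inclusion $\operatorname{Lie}P\subset H^1(X,\cO_X)$, is the natural map $H^1(\Sigma,K)\to H^1(X,\cO_X)$. This map is bijective by Proposition~\ref{prop:key}. Hence $\Pic^0(X)=P$ is reduced and $\phi$ is \'etale.

The universal cover of $P^\an$ is an extension $E$ of an abelian variety with good reduction by a torus $T'$; see \cite{BL} or \cite[\S4]{BR}. As $T^\an$ is simply connected, $\phi$ lifts to a homomorphism $T^\an\to E$. An analytic map from a torus to an abelian variety with good reduction is constant, so this lift factors through a homomorphism of tori $T\to T'$. Since $\phi$ is \'etale, $E=T'^{\,\an}$ and $T\to T'$ is an \'etale isogeny. Its kernel lies in $q(H^{1,0}(\Sigma))$. This group is torsion-free, because $H^{1,0}(\Sigma)\subset\bigoplus_v\cP_v$.

Thus $\phi$ is the uniformization of $P$, with lattice $q(H^{1,0}(\Sigma))$. The description of the skeleton follows by applying $\val$, and the description of $\NS(X)$ follows from \eqref{eq:main}.
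\end{proof}

\section{Lifting of tropical divisors}\label{sec:lifting}

\begin{para}\label{par:retraction}
Let $L$ be a line bundle on $X$. A \emph{frame} of $L$ over an open set $U\subset Y$ is a generator of $L$ on the generic fiber of the formal open set $U$. A \emph{flat system} along $Y_\sigma$ is a family of frames $e_i$, over open sets $U_i$ covering $Y_\sigma$, with the following property: near every point of $Y_\sigma\cap U_i\cap U_j$, the ratio $e_i/e_j$ is a unit of $\cO$ whose restriction to $Y_\sigma$ is constant. Flat systems represent the trivializations of the $\cA_{Y_\sigma}$-torsor induced by $\trop(L)$.

By \eqref{eq:edge}, flat systems exist along all strata if and only if $\trop(L)$ lies in $H^1(\Sigma,\Aff)$. This is automatic if $c$ is surjective. When it holds, the trivializations over the various $Y_\sigma$ form an $\Aff$-torsor on $\Sigma$, whose class is $\trop(L)$.

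Suppose that $\trop(L)\in H^1(\Sigma,\Aff)$, and let $E$ be the divisor of a nonzero rational section $s$ of $L$. The points of the open star of $\sigma$ reduce to points of $Y_\sigma$. So for a flat system along $Y_\sigma$, the functions $-\log|s/e_i|$ glue to a tropical meromorphic function $F_\sigma$ on this star. Changing the system changes $F_\sigma$ by an affine function. The \emph{retraction} $\tau_*E$ is the tropical divisor with local equations $F_\sigma$. By construction its class in $H^1(\Sigma,\Aff)$ is $\trop(L)$.

The retraction of the divisor of a rational function $f$ is the principal divisor of $-\log|f|$ restricted to $\Sigma$. For curves, the slope formula shows that $\tau_*$ is the usual retraction of divisors.
\end{para}

The next lemma does not use acyclicity. Its first step, stability under minima, is proved for arbitrary skeleta by Ducros, Hrushovski, Loeser and Ye \cite{DHLY}. We include a direct argument.

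\begin{lem}\label{lem:principal}
If $\fX$ is projective, then every tropical meromorphic function on $\Sigma$ is the restriction of $-\log|f|$ for some $f\in K(X)^\times$.
\end{lem}

\begin{proof}
Let $S$ be the group of all such restrictions. We first show that $S$ is closed under minima. Let $f,g\in K(X)^\times$. For each simplex $\sigma$, choose $h\in K(X)^\times$ such that $fh$ and $gh$ are regular at the generic point of $Y_\sigma$. Let $\Phi=\min(-\log|fh|,-\log|gh|)$ on $\sigma$, and choose an interior point of each maximal domain of linearity of $\Phi$.

For $a\in R^\times$ outside finitely many residue classes, we have $|f+ag|=\max(|f|,|g|)$ at all the chosen points, for all $\sigma$. On each domain, the function $-\log|(f+ag)h|-\Phi$ is concave and nonnegative, and it vanishes at an interior point. So it vanishes identically. Hence $-\log|f+ag|=\min(-\log|f|,-\log|g|)$ on $\Sigma$.

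Next, the generic points of the strata lie in one affine open subset of $\fX$. So some rational function is an equation for the Cartier divisor $\{x_v=0\}$ at all of them. This shows that $u_v\in S$. Thus $S$ contains all the functions $\lambda+\sum a_vu_v$.

Let $F$ be a tropical meromorphic function which is concave on each simplex. Then $F|_\sigma$ is the minimum of finitely many functions $\ell=\lambda+\sum_{v\in\sigma}a_vu_v$. Since $F$ is Lipschitz, we have $\ell+N\sum_{v\notin\sigma}u_v\geq F$ on all of $\Sigma$ for large integers $N$. So $F$ is a minimum of finitely many elements of $S$, and $F\in S$.

Finally let $F$ be arbitrary. Choose functions $\ell_1,\dots,\ell_m$ of the form $\lambda+\sum a_vu_v$ which cut out, in each simplex, the walls along which $F$ breaks. The function $F'=\sum_i\min(\ell_i,0)$ lies in $S$, and $F+NF'$ is concave on each simplex for large $N$. Hence $F\in S$.
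\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
The statement about principal divisors is Lemma~\ref{lem:principal}. If $D=\tau_*E$, then $c_1(D)=c_1(\cO_X(E))$, and this class is killed by $q$ by Theorem~\ref{thm:main}.

Conversely, suppose that $q(c_1(D))=1$. By Theorem~\ref{thm:main} there is $L\in\Pic(X)$ with $c_1(L)=c_1(D)$. By \eqref{eq:tropexp}, the classes $\trop(L)$ and $[D]$ differ by the image of an element of $H^1(\Sigma,\Lambda)$. Since $R^\times$ is divisible, $\val\colon K^\times\to\Lambda$ splits, so this element lifts to $H^1(\Sigma,K^\times)$. After twisting $L$ we may therefore assume that $\trop(L)=[D]$.

Let $E$ be the divisor of a nonzero rational section of $L$. By \eqref{par:retraction}, $\tau_*E$ is defined and $D-\tau_*E$ is principal. By Lemma~\ref{lem:principal} we can change $E$ by a principal divisor so that $\tau_*E=D$.
\end{proof}

\section{An application to Calabi--Yau varieties}\label{sec:cy}

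In this section $Y$ is as in Theorem~\ref{thm:torelli}. Let $\Theta$ be the dual of $\omega^1$, and put $C=\RG(Y,\cF)$. Morphisms out of $C$ are taken in the derived category of abelian groups.

\begin{para}\label{par:kappa}
The chosen isomorphism $H^n(\Sigma,\Z)\cong\Z$ gives a chain map $C^\bullet(\Sigma,B)\to B[-n]$, natural in the abelian group $B$. For a lifting $\cX$ over $A$, the sequence \eqref{eq:logexp} therefore defines a morphism
\[
\Per(\cX)\colon C\longrightarrow C^\bullet(\Sigma,G(A))[1]\longrightarrow G(A)[1-n].
\]
On $H^{n-1}$ it induces $q_\cX\colon H^{1,n-1}(\Sigma)\to G(A)$.

Let $I$ be a finite-dimensional $k$-vector space. A class $\theta\in H^i(Y,\Theta)\otimes I$ gives, by cup product, a morphism
\[
\kappa_i(\theta)\colon C\xrightarrow{\ \dlog\ }\RG(Y,\omega^1)\xrightarrow{\ \theta\ }\RG(Y,\cO_Y\otimes I)[i]\longrightarrow I[i-n].
\]
The resulting map
\begin{equation}\label{eq:kappa}
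\kappa_i\colon H^i(Y,\Theta)\otimes I\longrightarrow\Hom(C,I[i-n])\quad\text{is bijective.}
\end{equation}
Indeed, the target is $\Hom_k(H^{n-i}(Y,\omega^1),I)$ by Proposition~\ref{prop:pure}. Since the dualizing sheaf of $Y$ is trivial and $H^n(Y,\cO_Y)=H^n(\Sigma,k)=k$, the claim is Serre duality.

For $i=0$ we see that $H^{1,n}(\Sigma)\otimes k$ is dual to $H^0(Y,\Theta)$. This justifies the remark on log vector fields in the introduction.
\end{para}

\begin{para}
Let $A'\to A$ be a surjection of Artinian rings as in \eqref{par:periods}, whose kernel $I$ satisfies $\fm_{A'}I=0$. Put $\cJ=\cO_Y\otimes_kI$, and let $\cX$ be a lifting of $Y$ over $A$. We use the following facts from log deformation theory \cite[Proposition 3.14]{Ka1}.
\begin{itemize}
\item Over an affine open set, $\cX$ extends to $A'$, uniquely up to isomorphism.
\item The automorphisms of an extension are the sections $\theta$ of $\Theta\otimes I$. They act on $M^\gp$ by $s\mapsto s\,(1+\theta(\dlog s))$.
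\item There is a class $o\in H^2(Y,\Theta)\otimes I$ which vanishes if and only if $\cX$ extends to $A'$. In that case the extensions form a torsor under $H^1(Y,\Theta)\otimes I$.
\end{itemize}
We identify $1+I$ with $I$, and we let $\beta\colon G(A)\to I[1]$ be the class of the sequence
\begin{equation}\label{eq:G}
0\longrightarrow I\longrightarrow G(A')\longrightarrow G(A)\longrightarrow0 .
\end{equation}
\end{para}

\begin{lem}\label{lem:obstruction}
\begin{enumerate}
\item We have $\beta\circ\Per(\cX)=\pm\kappa_2(o)$.
\item Let $\cX'$ and $\cX''$ be extensions of $\cX$ which differ by $\eta\in H^1(Y,\Theta)\otimes I$. Then $\Per(\cX'')-\Per(\cX')$ is the image of $\pm\kappa_1(\eta)$ under $I\to G(A')$.
\end{enumerate}
\end{lem}

\begin{proof}
We write all groups additively. We regard a section of $\Theta\otimes I$ as a homomorphism $\cF\to\cJ$, via $\dlog$.

(1) Choose a finite ordered affine cover $(U_i)$ of $Y$. Choose extensions of $\cX|_{U_i}$, and isomorphisms between them on the overlaps. Let $M_i'$ be the sheaves $M^\gp$ of these extensions, and let $\varphi_{ij}\colon M_j'\to M_i'$ be the isomorphisms. Then
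\[
\varphi_{ij}\varphi_{jl}-\varphi_{il}=\theta_{ijl},
\]
where $\theta=(\theta_{ijl})$ is a cocycle which represents $\pm o$.

The maps $\theta_{ijl}$ factor through $\cF$. So the preimages of $\cN$ in the $M_i'$ glue to a sheaf $\cN'$ on $Y$, even if the $M_i'$ do not glue. This sheaf contains the constants $G(A')$, and \eqref{eq:G} maps to the exact sequence $0\to\cJ\to\cN'\to\cN\to0$.

Let $(\cC^\bullet,d)$ be the \v Cech resolution of the sheaf $\cJ$ for our cover, and let $\cZ^a=\ker(d\colon\cC^a\to\cC^{a+1})$. Let $\cE$ be the sheaf whose sections over $V$ consist of a section $s\in M_\cX^\gp(V)$ together with lifts $s_i\in M_i'(V\cap U_i)$. Define $\delta\colon\cE\to\cC^1$ by $\delta_{ij}=\varphi_{ij}s_j-s_i$. Then $d\delta=\theta(s)$. So $\cE$ maps to the sheaf
\[
\cG=\{(f,\gamma)\in\cF\oplus\cC^1:\ d\gamma=\theta(f)\}.
\]
We obtain a commutative diagram
\[
\xymatrix@R=.2in{
0\ar[r]&\cJ\ar[r]\ar[d]&\cN'\ar[r]\ar[d]&\cN\ar[r]\ar[d]&0\\
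0\ar[r]&\cC^0\ar[r]\ar[d]&\cE\ar[r]\ar[d]&M_\cX^\gp\ar[r]\ar[d]&0\\
0\ar[r]&\cZ^1\ar[r]&\cG\ar[r]&\cF\ar[r]&0.}
\]
The middle row is exact because a local lift of $s$ to one $M_i'$ can be transported to the others. The bottom row is exact because $\cC^\bullet$ is a resolution. The outer columns are short exact and the middle column is a complex, so it is short exact too.

In such a diagram, the two composite connecting morphisms
\[
\cF\to\cN[1]\to\cJ[2]\qquad\text{and}\qquad\cF\to\cZ^1[1]\to\cJ[2]
\]
agree up to sign. The second is the pullback of $0\to\cJ\to\cC^0\to\cC^1\to\cZ^2\to0$ along $\theta\colon\cF\to\cZ^2$. It is therefore the cup product with $\pm o$.

Now apply $\RG(Y,\cdot)$. By \eqref{eq:acyclic} and \eqref{eq:N}, the morphism $\cN\to\cJ[1]$ becomes the connecting morphism $C^\bullet(\Sigma,G(A))\to C^\bullet(\Sigma,I)[1]$ of \eqref{eq:G}. Composing with $C^\bullet(\Sigma,I)\to I[-n]$ proves (1).

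(2) Choose isomorphisms of extensions $\psi_i\colon\cX'|_{U_i}\to\cX''|_{U_i}$. Then $\psi_i^{-1}\psi_j=\mathrm{id}+\eta_{ij}$, where $(\eta_{ij})$ represents $\pm\eta$. As before, the $\psi_i$ glue to an isomorphism $\cN'\cong\cN''$ which is the identity on $G(A')$. The extension $M^\gp_{\cX''}$ of $\cF$ by $\cN'$ is obtained from $M^\gp_{\cX'}$ by regluing with the maps $\eta_{ij}\colon\cF\to\cJ\subset\cN'$. So the two classes in $\Ext^1(\cF,\cN')$ differ by the image of $\pm\eta$, which proves (2).
\end{proof}

\begin{prop}\label{prop:artin}
Let $A'\to A$ be any surjection of Artinian rings as in \eqref{par:periods}, and let $\cX$ be a lifting of $Y$ over $A$.
\begin{enumerate}
\item Every homomorphism $q'\colon H^{1,n-1}(\Sigma)\to G(A')$ which lifts $q_\cX$ is the period of an extension of $\cX$ to $A'$.
\item If $H^{1,n}(\Sigma)$ has no $p$-torsion, then any two extensions with the same period are isomorphic, by an isomorphism which is the identity on $\cX$.
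\end{enumerate}
\end{prop}

\begin{proof}
By induction on the length of the kernel $I$, we may assume that $\fm_{A'}I=0$. Write $H^j=H^{1,j}(\Sigma)$. Since $\Z$ has global dimension one, $C\cong\bigoplus_jH^j[-j]$. Thus $\Per(\cX)$ has just two components, namely $q_\cX\in\Hom(H^{n-1},G(A))$ and an element of $\Ext^1(H^n,G(A))$.

The composite of the first component with $\beta$ vanishes because $q_\cX$ lifts to $G(A')$. The composite of the second lies in $\Ext^2_\Z(H^n,I)=0$. By Lemma~\ref{lem:obstruction}(1) and \eqref{eq:kappa} we get $o=0$. So an extension $\cX'$ exists.

The homomorphisms $q'$ and $q_{\cX'}$ differ by an element of $\Hom(H^{n-1},I)$. By Lemma~\ref{lem:obstruction}(2), changing $\cX'$ by $\eta$ changes its period by the image of $\pm\eta$ under
\[
H^1(Y,\Theta)\otimes I\xrightarrow[\ \sim\ ]{\kappa_1}\Hom(C,I[1-n])\longrightarrow\Hom(H^{n-1},I).
\]
The second map is surjective, which proves (1). Its kernel is $\Ext^1(H^n,I)$. This group vanishes if the finitely generated group $H^n$ has no $p$-torsion, which proves (2).
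\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
Let $W=k$ in equal characteristic and $W=W(k)$ in mixed characteristic. Since $K$ is complete and algebraically closed, we can choose a homomorphism $W\to R$ which induces the identity on $k$. Every finitely generated $W$-subalgebra of $R/\pi^j$ is then Artinian with residue field $k$.

(1) The values of $q$ lie in $R^\times\pi^\Z$. Let $A_j\subset R/\pi^j$ be generated over $W$ by $\pi$ and by the unit parts of the values of $q$ on a finite set of generators of $H^{1,n-1}(\Sigma)$. The maps $A_{j+1}\to A_j$ and $A_1\to k$ are surjective. Proposition~\ref{prop:artin}(1) gives compatible liftings of $Y$ over the $A_j$, whose periods are the reductions of $q$. Their base changes to the rings $R/\pi^j$ form a smoothing with period $q$.

(2) Consider two smoothings with the same period. Suppose that we have an isomorphism between them modulo $\pi^j$. By finite presentation, there is a finitely generated $W$-subalgebra $A'\subset R/\pi^{j+1}$ such that both reductions modulo $\pi^{j+1}$ descend to $A'$, and such that the isomorphism descends to the image $A$ of $A'$ in $R/\pi^j$.

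The two liftings over $A'$ have the same period, since $G(A')\to G(R/\pi^{j+1})$ is injective. By Proposition~\ref{prop:artin}(2), the isomorphism extends to $A'$, and hence to $R/\pi^{j+1}$. The same argument with $A'\subset R/\pi$ and $A=k$ starts the induction. In the limit we obtain an isomorphism of smoothings.

(3) The obstruction to extending $L$ lies in $H^2(Y,1+\fm\cO)=H^2(\Sigma,1+\fm)$. The sequence $1\to1+\fm\cO\to\cO^\times\to\cO_Y^\times\to1$ maps to \eqref{eq:logexp}. So the image of the obstruction in $H^2(\Sigma,K^\times)$ is $q(c_1(L))$, where $c_1(L)$ is the image of $L$ in $H^1(Y,\cF)$. The group $1+\fm$ is divisible, hence a direct factor of $K^\times$. Therefore $L$ extends if and only if $q(c_1(L))=1$. In that case the smoothing is projective by Grothendieck's existence theorem \cite[Chapter I, \S10]{FK}.

Finally, if $H^2(\Sigma,k)=0$, then $H_2(\Sigma,\Z)$ is finite and has no $p$-torsion. Hence $H^2(\Sigma,1+\fm)=\Hom(H_2(\Sigma,\Z),1+\fm)=0$.
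\end{proof}

\begin{eg}\label{eg:cy}
Let $H_0,\dots,H_{n+1},H_0',\dots,H_{n+1}'$ be hyperplanes in general position in $\mathbf P^{n+1}_k$. Resolve the pencil spanned by $\sum H_i$ and $\sum H_j'$ by successively blowing up the strict transforms of the $H_i\cap H_j'$. The strict transform $Y$ of $\sum H_i$ is an anticanonical fiber of a morphism to $\mathbf P^1$, and it has simple normal crossings. So it is a semistable log variety with trivial dualizing sheaf.

Its dual complex is the boundary of an $(n+1)$-simplex. Its strata are iterated blow-ups of projective spaces along smooth rational centers, so they are pure. Thus Theorem~\ref{thm:torelli} applies, and for $n\geq3$ all smoothings of $Y$ are projective.
\end{eg}

\begin{rem}
The proofs of Theorems~\ref{thm:main} and~\ref{thm:lift} use acyclicity only through \eqref{eq:acyclic}. Some such hypothesis is needed. For an elliptic curve with good reduction, $\Sigma$ is a point, and \eqref{eq:main} would say that reduction of line bundles is injective. In particular, we do not recover the results of \cite{BR} for curves whose reduction has components of positive genus.
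\end{rem}

\begin{rem}
Our periods are defined from a semistable model, while those of \cite{KS} are defined from an affinoid torus fibration and a volume form. We have not compared the two definitions, and we make no claim about the conjecture of \cite{KS} which relates the latter to complex period integrals.
\end{rem}

\end{document}
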